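\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.07in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle #1\rangle}

\title{\bf A short proof of the tail estimates\\ for the branching random walk local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L(x)$ count the visits to $x$ made by a critical branching random walk on $\Z^d$ whose offspring distribution has an exponential moment. Angel, Hutchcroft, and J\'arai found the order of the tail of $L(x)$ in every dimension. We give a short, self-contained proof of their results. The upper bounds for $L(0)$ in all dimensions come from a single moment bound, proved with Young's convolution inequality.
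\end{abstract}

\section{Introduction}

This paper gives a short proof of the following theorem of Angel, Hutchcroft, and J\'arai \cite{AHJ}. The gain is largest in the critical dimension $d=4$, where the stretched-exponential upper bound comes down to the fact that the Green's function satisfies $\sum_y G(y)^{2+\eps}=O(1/\eps)$.

\begin{thm}\label{thm:main}
Let $d\geq1$ and let $\mu$ be a critical, non-trivial, sub-exponential offspring distribution. For branching random walk on $\Z^d$ started from one particle at the origin, the total number $L(0)$ of visits to the origin satisfies, for all $n\geq1$,
\[
\P_0(L(0)\geq n)\asymp
\begin{cases}
n^{-2/(4-d)} & d\leq3,\\
\exp[-\Theta(\sqrt n)] & d=4,\\
\exp[-\Theta(n)] & d\geq5.
\end{cases}
\]
\end{thm}

The hypotheses, which are in force throughout, mean that $\mu$ has mean one (\textbf{critical}), that $\mu(1)\neq1$ (\textbf{non-trivial}), and that $\mu(m)$ decays at least exponentially in $m$ (\textbf{sub-exponential}). The letters $c$ and $C$ stand for positive constants that depend only on $\mu$ and $d$ and may change from line to line. We write $a\preceq b$ for $a\leq Cb$, $a\asymp b$ for $cb\leq a\leq Cb$, and $a\asymp b\exp[-\Theta(s)]$ for $cbe^{-Cs}\leq a\leq Cbe^{-cs}$.

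The original proof expands the moments of the local time as sums of diagrams indexed by labelled trees. It counts these trees, bounds the largest diagram by cutting it into smaller ones, and then estimates the resulting sums separately for $d\leq3$, $d=4$ and $d\geq5$. Its lower bound for $d=4$ uses a multi-scale construction on a complete binary tree. Asselah and Schapira \cite{AS} found a second proof for $d\geq4$, based on excursions between concentric spheres, which also treats the time spent in a ball. Further developments include estimates for several balls when $d\geq5$ \cite{ASS}, sharp exponents for four-dimensional branching Brownian motion \cite{BHJ}, and two-point estimates by the diagrammatic method \cite{Lai}.

We also work with moments, but use no diagrams. Conditioning on the first generation compares the moments with the solution of a quadratic recursion, and Young's inequality applied to that recursion gives
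\begin{equation}\label{eq:key}
\E_0\bigl[L(0)^k\bigr]\leq C^k\,k!\,\Bigl(\sum_{y\in\Z^d}G(y)^{2+1/(k-1)}\Bigr)^{k-1}\qquad\text{for all }k\geq2.
\end{equation}
The sum is $O(1)$ when $d\geq5$ and $O(k)$ when $d=4$. When $d\leq3$ we use the same inequality, truncated in time, with $k=3$. The matching lower bound on the moments for $d=4$ is a short induction in the same recursion. The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:four}.

With a little more work we recover the off-diagonal theorem of \cite{AHJ} as well. Put $\an x=\max\{2,\|x\|_1\}$.

\begin{thm}\label{thm:off}
In the setting of Theorem~\ref{thm:main}, the total number $L(x)$ of visits to $x$ satisfies, for all $x\in\Z^d$ and $n\geq1$,
\[
\P_0(L(x)\geq n)\asymp
\begin{cases}
\min\{n^{-2/(4-d)},\an x^{-2}\} & d\leq3,\\[4pt]
\dfrac{1}{\an x^{2}\log\an x}\exp\Bigl[-\Theta\Bigl(\min\Bigl\{\sqrt n,\dfrac n{\log\an x}\Bigr\}\Bigr)\Bigr] & d=4,\\[10pt]
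\an x^{2-d}\exp[-\Theta(n)] & d\geq5.
\end{cases}
\]
\end{thm}

In \cite{AHJ} the case $n=1$ of Theorem~\ref{thm:off} is an input, taken from Le Gall and Lin \cite{LL1,LL2} and Zhu \cite{Zhu1,Zhu2}. Those papers allow more general step distributions and contain finer results. For simple random walk, the bound we need follows from an explicit supersolution (Lemma~\ref{lem:hit}), so we do not rely on them.

\begin{remark}
For $n\geq2$ we have $\P_0(L(0)\geq n)\leq1-\mu(0)<1$. The multiplicative constants in the last two cases of Theorem~\ref{thm:main} can therefore be absorbed into the exponent, which is how the result is written in \cite{AHJ}. For $n=1$ the probability equals one.
\end{remark}

\begin{remark}
Several ideas are borrowed. The way we pass from moments to tails, including the use of a truncated third moment in low dimensions, is that of \cite{AHJ}. Proposition~\ref{prop:compare} plays the role of \cite[Lemma 3.2]{AHJ} and of the tree-graph inequalities of Aizenman and Newman \cite{AN}, and is proved by Cauchy's method of majorants. Bounding a quadratic iteration by H\"older's and Young's inequalities is a familiar device for semilinear equations, although we have not seen \eqref{eq:key} before. The summation step in Lemma~\ref{lem:lower} is a discrete form of one used by Grigor'yan and Verbitsky \cite{GV}. Hitting probabilities are estimated through a nonlinear equation in \cite{DIP} for super-Brownian motion and in \cite{LZ} for branching random walk.
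\end{remark}

\section{Background}

\subsection{Branching random walk}

Under $\P_x$, generation zero consists of one particle at $x$. Each particle has a $\mu$-distributed number of children, and each child is placed at a uniformly chosen neighbour of its parent, all choices being independent. If $B_t(y)$ is the number of particles of generation $t$ at $y$, then $L(y)=\sum_{t\geq0}B_t(y)$. By symmetry, $L(x)$ under $\P_0$ has the same law as $L(0)$ under $\P_x$. We therefore move the starting point rather than the target, and write
\[
L_T=\sum_{0\leq t<T}B_t(0),\qquad L=L_\infty=L(0).
\]

The generating function $f$ of $\mu$ is analytic at $1$, and
\[
f(1+y)=\sum_{j\geq0}b_jy^j,\qquad\text{where } b_j=\sum_{m}\binom mj\mu(m)\geq0.
\]
Our hypotheses give $b_0=b_1=1$, $b_2>0$ and $\mu(0)>0$. For $0<y\leq1$, the ratio $(f(1-y)-1+y)/y^2=\int_0^1(1-s)f''(1-sy)\,ds$ is non-increasing in $y$ and equals $\mu(0)$ at $y=1$. Hence
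\begin{equation}\label{eq:f}
1-f(1-y)\leq y-\mu(0)y^2\qquad\text{for }0\leq y\leq1.
\end{equation}
The probability $\pi_t$ that generation $t$ is non-empty satisfies $\pi_{t+1}=1-f(1-\pi_t)$. Thus \eqref{eq:f} gives $1/\pi_{t+1}\geq1/\pi_t+\mu(0)$, and we obtain Kolmogorov's classical bound
\begin{equation}\label{eq:survive}
\pi_T\preceq1/T\qquad\text{for }T\geq1.
\end{equation}

\subsection{Random walk estimates}

Let $p_t$ be the law of simple random walk after $t$ steps from the origin, let $\delta=p_0$, and let $P$ denote convolution with $p_1$. Put $G_T=\sum_{0\leq t<T}p_t$ and $G=G_\infty$. Criticality gives $\E_x[B_t(0)]=p_t(x)$, so that $\E_x[L_T]=G_T(x)$. We use the following standard estimates \cite[Chapters 2 and 4]{LawLim}:
\begin{gather}
\|p_t\|_\infty\preceq(t+1)^{-d/2},\qquad p_t(x)+p_{t+1}(x)\succeq t^{-d/2}\quad\text{if }t\geq\an x^2,\label{eq:heat}\\
G(x)\asymp\an x^{2-d}\quad\text{if }d\geq3.\label{eq:green}
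\end{gather}
Counting lattice points on spheres shows that, for $r\geq2$,
\begin{equation}\label{eq:H}
H(r):=\sum_{\an y\leq r}\an y^{4-2d}\asymp
\begin{cases}\log r& d=4,\\ 1& d\geq5.\end{cases}
\end{equation}

\subsection{From moments to tails}

For $d\geq4$, all our tail estimates come from the following form of the Markov and Paley--Zygmund inequalities. Theorem~\ref{thm:main} needs only $h=1$ with $\phi(s)=s$ or $\phi(s)=s^2$.

\begin{lemma}\label{lem:tails}
Let $\phi:(0,\infty)\to(0,\infty)$ satisfy $\lambda\phi(s)\leq\phi(\lambda s)\leq\lambda^2\phi(s)$ for all $\lambda\geq1$ and $s>0$. Let $h>0$ and $A\geq1$, and let $X\geq0$ be a random variable with
\[
\P(X>0)\leq Ah\qquad\text{and}\qquad A^{-k}h\,\phi(k)^k\leq\E[X^k]\leq A^kh\,\phi(k)^k\quad\text{for all }k\geq1.
\]
Then $\P(X\geq\phi(s))\asymp h\exp[-\Theta(s)]$ for all $s>0$, with constants depending only on $A$.
\end{lemma}

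\begin{proof}
For the upper bound take $k=\lfloor s/(eA)\rfloor$. If $k\geq1$ then $\phi(s)\geq eA\phi(k)$, and Markov's inequality gives $\P(X\geq\phi(s))\leq he^{-k}$. If $k=0$, use $\P(X>0)\leq Ah$.

For the lower bound take $k=\lceil2A^2s\rceil$. Then $\phi(s)\leq\phi(k)/(2A^2)$, so that $\E[X^k;X<\phi(s)]\leq Ah\,\phi(s)^k\leq\frac12\E[X^k]$. By Cauchy--Schwarz and $\phi(2k)\leq4\phi(k)$,
\[
\P(X\geq\phi(s))\geq\frac{\E[X^k]^2}{4\E[X^{2k}]}\geq\frac h4(2A)^{-4k}.\qedhere
\]
\end{proof}

\section{Convolution bounds on moments}

For $1\leq T\leq\infty$, define functions $Q_{k,T}:\Z^d\to[0,\infty]$ by
\begin{equation}\label{eq:Q}
Q_{1,T}=G_T,\qquad Q_{k,T}=G_T*\sum_{i=1}^{k-1}Q_{i,T}\,Q_{k-i,T}\quad\text{for }k\geq2,
\end{equation}
where products are pointwise. We write $Q_k=Q_{k,\infty}$. Since $G_T\geq\delta$, we have
\begin{equation}\label{eq:merge}
\delta\leq Q_{1,T}\qquad\text{and}\qquad Q_{i,T}\,Q_{j,T}\leq Q_{i+j,T}.
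\end{equation}
We first show that these functions describe the moments up to exponential factors, and then bound them with Young's inequality.

\begin{prop}[Comparison with the quadratic recursion]\label{prop:compare}
For all $k\geq1$ and $x\in\Z^d$:
\begin{itemize}
\item[(a)] $\E_x[L_T^k]\leq C^kk!\,Q_{k,T}(x)$ for every $d\geq1$ and $1\leq T\leq\infty$;
\item[(b)] $\E_x[L^k]\geq c^kk!\,Q_k(x)$ if $d\geq4$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the formal power series $u_t(x)=\sum_{k\geq1}\E_x[L_t^k]z^k/k!$. Inequalities between series are understood coefficientwise. We have $u_0=0$, and conditioning on the first generation gives $1+u_{t+1}=e^{z\delta}f(1+Pu_t)$. In terms of
\[
\Phi(z,y)=e^zf(1+y)-1-y=z+\sum_{i+j\geq2}\frac{b_j}{i!}z^iy^j,
\]
which has non-negative coefficients, this reads $u_{t+1}=Pu_t+\Phi(z\delta,Pu_t)$. Iterating,
\begin{equation}\label{eq:duhamel}
u_T=\sum_{t=0}^{T-1}P^t\,\Phi(z\delta,Pu_{T-1-t})\qquad\text{for }T<\infty.
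\end{equation}

(a) By monotone convergence we may assume that $T<\infty$. Put $w=G_T*\Phi(z\delta,Pu_{T-1})$. Since $u_t$ increases with $t$, formula \eqref{eq:duhamel} for $T$ and for $T-1$ shows that $u_T\leq w$ and $Pu_{T-1}\leq w$. In particular,
\begin{equation}\label{eq:w}
w\leq G_T*\Phi(z\delta,w).
\end{equation}
We compare this with the scalar equation $a=\Phi(z,a)$. Since $\Phi$ is analytic at the origin and $\Phi(0,0)=\partial_y\Phi(0,0)=0$, the implicit function theorem gives a solution $a(z)=\sum_{k\geq1}a_kz^k$ that is analytic at $0$. Thus $a_1=1$ and $|a_k|\leq C^k$. It suffices to show that the coefficients of $w$ satisfy $w_k\leq a_kQ_{k,T}$, which we do by induction on $k$.

For $k=1$ both sides equal $G_T$. For $k\geq2$, taking the coefficient of $z^k$ in \eqref{eq:w} and in the scalar equation gives
\[
w_k\leq G_T*\sum\frac{b_j}{i!}\,\delta^iw_{k_1}\cdots w_{k_j},\qquad a_k=\sum\frac{b_j}{i!}\,a_{k_1}\cdots a_{k_j}.
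\]
Both sums run over $i,j\geq0$ and $k_1,\ldots,k_j\geq1$ with $i+j\geq2$ and $i+k_1+\cdots+k_j=k$, so that $k_1,\ldots,k_j<k$. Apply the induction hypothesis, and then use \eqref{eq:merge} to merge the $i+j$ factors until two remain. This gives
\[
\delta^iw_{k_1}\cdots w_{k_j}\leq a_{k_1}\cdots a_{k_j}\sum_{r=1}^{k-1}Q_{r,T}\,Q_{k-r,T},
\]
and hence $w_k\leq a_kQ_{k,T}$.

(b) Letting $T\to\infty$ in \eqref{eq:duhamel} gives $u_\infty=G*\Phi(z\delta,v)$, where $v=Pu_\infty$. Now $PG=G-\delta$ lies between $\theta G$ and $G$, where $\theta=1-1/G(0)>0$. Therefore
\[
u_\infty\geq v\geq\theta\,G*(z\delta+b_2v^2).
\]
By induction, the coefficient of $z^k$ in $v$ is at least $\theta^{2k-1}b_2^{k-1}Q_k$.
\end{proof}

From now on $\kappa_k$ denotes the Catalan numbers, indexed so that $\kappa_1=1$ and $\kappa_k=\sum_{i=1}^{k-1}\kappa_i\kappa_{k-i}$. Recall that $\kappa_k\leq4^k$. The next proposition contains \eqref{eq:key}, since $(2k-1)/q=k-1$.

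\begin{prop}[The moment bound]\label{prop:young}
Let $d\geq1$, $k\geq2$ and $q=2+1/(k-1)$. For all $x\in\Z^d$ and $1\leq T\leq\infty$,
\[
\E_x[L_T^k]\leq C^kk!\,\|G_T\|_q^{2k-1}.
\]
\end{prop}

\begin{proof}
For $1\leq j\leq k$ put $r_j=(2k-1)/(k-j)$, so that $r_1=q$ and $r_k=\infty$. For $1\leq i<j\leq k$,
\[
\frac1q+\frac1{r_i}+\frac1{r_{j-i}}=\frac{(k-1)+(k-i)+(k-j+i)}{2k-1}=1+\frac1{r_j}.
\]
Young's convolution inequality followed by H\"older's inequality therefore gives
\[
\|Q_{j,T}\|_{r_j}\leq\|G_T\|_q\sum_{i=1}^{j-1}\|Q_{i,T}\|_{r_i}\|Q_{j-i,T}\|_{r_{j-i}}\qquad\text{for }2\leq j\leq k.
\]
By induction, $\|Q_{j,T}\|_{r_j}\leq\kappa_j\|G_T\|_q^{2j-1}$. Take $j=k$ and apply Proposition~\ref{prop:compare}(a).
\end{proof}

\section{Low dimensions}

The case $d\leq3$ of Theorem~\ref{thm:main} is the case $x=0$ of the following proposition.

\begin{prop}\label{prop:low}
Let $d\leq3$ and $\beta=(4-d)/2$. For all $x\in\Z^d$ and $n\geq1$,
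\[
\min\{n^{-1/\beta},\an x^{-2}\}\preceq\P_x(L\geq n)\preceq n^{-1/\beta}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:heat} and $\|p_t\|_1=1$, we have $\|G_T\|_{5/2}\leq\sum_{t<T}\|p_t\|_\infty^{3/5}\preceq T^{1-3d/10}$. Proposition~\ref{prop:young} with $k=3$ then gives
\begin{equation}\label{eq:third}
\E_x[L_T^3]\preceq T^{5-3d/2}=T^{3\beta-1}.
\end{equation}
If generation $T$ is empty then $L=L_T$. Thus $\P_x(L\geq n)\preceq T^{-1}+n^{-3}T^{3\beta-1}$ by \eqref{eq:survive} and Markov's inequality, and $T=\lceil n^{1/\beta}\rceil$ gives the upper bound.

For the lower bound, let $T\geq\an x^2$ and $Y=L_{2T}-L_T$. Then $\E_x[Y]\succeq T^{\beta-1}$ by \eqref{eq:heat}, and $\P_x(Y>0)\preceq1/T$ by \eqref{eq:survive}. By H\"older's inequality and \eqref{eq:third},
\[
cT^{\beta-1}\leq\E_x[Y]\leq n\P_x(Y>0)+\E_x[Y^3]^{1/3}\P_x(Y\geq n)^{2/3}\leq\frac{Cn}T+CT^{\beta-1/3}\P_x(L\geq n)^{2/3}.
\]
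Let $T$ be the least integer with $T\geq\an x^2$ and $cT^\beta\geq2Cn$. Then $\P_x(L\geq n)\succeq1/T$, and $T\asymp\max\{n^{1/\beta},\an x^2\}$.
\end{proof}

\begin{remark}
This proof uses only the coefficients of $z,z^2,z^3$ in Proposition~\ref{prop:compare}, so a finite third moment for $\mu$ is enough. When $d\leq2$ it also works with $k=2$, since $\|G_T\|_3^3\preceq T^{2\beta-1}$, and then finite variance is enough. These are the hypotheses used for low dimensions in \cite{AHJ}.
\end{remark}

\section{High dimensions}

Above four dimensions $G$ is square-summable, and nothing more is needed.

\begin{prop}\label{prop:high}
If $d\geq5$ then $\P_0(L\geq n)\asymp\exp[-\Theta(n)]$ for all $n\geq1$.
\end{prop}

\begin{proof}
For $q\geq2$ we have $\|G\|_q\leq\|G\|_2<\infty$ by \eqref{eq:green}, while $Q_k(0)\geq1$ by \eqref{eq:merge}. Propositions~\ref{prop:compare}(b) and~\ref{prop:young}, together with $\E_0[L]=G(0)$ and $(k/e)^k\leq k!\leq k^k$, give
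\[
(ck)^k\leq\E_0[L^k]\leq(Ck)^k\qquad\text{for all }k\geq1.
\]
Apply Lemma~\ref{lem:tails} with $h=1$ and $\phi(s)=s$.
\end{proof}

\section{The critical dimension}\label{sec:four}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:four}
If $d=4$ then $\P_0(L\geq n)\asymp\exp[-\Theta(\sqrt n)]$ for all $n\geq1$.
\end{prop}

The only missing ingredient is a lower bound on $Q_k$. We obtain it by restricting the recursion to a ball whose radius is exponential in $k$.

\begin{lemma}\label{lem:lower}
If $d=4$ then $Q_k(x)\geq c^k\an x^{-2}(k+\log\an x)^{k-1}$ for all $k\geq1$ and $x\in\Z^4$.
\end{lemma}

\begin{proof}
By \eqref{eq:green}, there is $\gamma>0$ such that $G(x-y)\geq\gamma r^{-2}$ whenever $\an x,\an y\leq r$. We claim that
\begin{equation}\label{eq:lower}
Q_k(x)\geq\gamma^{2k-1}r^{-2}H(r)^{k-1}\qquad\text{whenever }\an x\leq r.
\end{equation}
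This is clear for $k=1$. For $k\geq2$, insert the induction hypothesis at each point $y$, with radius $\an y$, into \eqref{eq:Q}. We get
\[
Q_k(x)\geq\gamma^{2k-1}r^{-2}\,(k-1)\sum_{\an y\leq r}\an y^{-4}H(\an y)^{k-2}\geq\gamma^{2k-1}r^{-2}H(r)^{k-1}.
\]
For the last step, expand $H(r)^{k-1}$ as a sum over $(k-1)$-tuples of points. In each tuple, one of the $k-1$ entries is a point $y$ that maximizes $\an\cdot$, and the sum over the other entries is then at most $H(\an y)^{k-2}$. This proves \eqref{eq:lower}. Now take $r=e^k\an x$ and use \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
For $k\geq2$, \eqref{eq:green} gives
\[
\sum_{y\in\Z^4}G(y)^{2+1/(k-1)}\preceq\sum_{r\geq1}r^{-1-2/(k-1)}\leq k.
\]
We use this in \eqref{eq:key} for the upper bound, and Lemma~\ref{lem:lower} in Proposition~\ref{prop:compare}(b) for the lower bound. Together with $\E_0[L]=G(0)$, they give
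\[
(ck^2)^k\leq\E_0[L^k]\leq(Ck^2)^k\qquad\text{for all }k\geq1.
\]
Apply Lemma~\ref{lem:tails} with $h=1$ and $\phi(s)=s^2$.
\end{proof}

\section{Off-diagonal estimates}

For Theorem~\ref{thm:off} we need two upper bounds that decay with the starting point, one for the hitting probability and one for $Q_k$.

\begin{lemma}\label{lem:hit}
For all $x\in\Z^d$,
\[
\P_x(L>0)\preceq
\begin{cases}
\an x^{-2} & d\leq3,\\
\an x^{-2}/\log\an x & d=4,\\
\an x^{2-d} & d\geq5.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $d\geq5$, use $\P_x(L>0)\leq\E_x[L]=G(x)$. Let $d\leq4$ and write $|x|$ for the Euclidean norm. Put $\chi(x)=1$ for $|x|<2$. For $|x|\geq2$, put $\chi(x)=|x|^{-2}$ if $d\leq3$ and $\chi(x)=|x|^{-2}/\log|x|$ if $d=4$. For large $|x|$, Taylor's formula gives $P\chi-\chi=\frac1{2d}\Delta\chi+O(|x|^{-6})$, where the Euclidean Laplacian is
\[
\Delta\chi=\frac{2(4-d)}{|x|^4}\quad\text{if }d\leq3,\qquad
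\Delta\chi=\frac2{|x|^4}\Bigl(\frac1{\log^2|x|}+\frac1{\log^3|x|}\Bigr)\quad\text{if }d=4.
\]
Since $\chi$ is positive everywhere, there is a constant $K$ with $P\chi\leq\chi+K\chi^2$ on all of $\Z^d$. The function $w=\max\{1,K/\mu(0)\}\chi$ then satisfies
\[
w(0)\geq1\qquad\text{and}\qquad Pw-\mu(0)w^2\leq w.
\]

We show by induction that $\eta_t(x)=\P_x(L_t>0)$ satisfies $\eta_t\leq w$; letting $t\to\infty$ then proves the lemma. The bound is clear if $t=0$ or $x=0$. Suppose that $\eta_t\leq w$, let $x\neq0$, and put $y=P\eta_t(x)$. By \eqref{eq:f},
\[
\eta_{t+1}(x)=1-f(1-y)\leq y-\mu(0)y^2.
\]
If $y\leq w(x)$ we are done. Otherwise the right-hand side is at most $Pw(x)-\mu(0)w(x)^2\leq w(x)$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
For all $k\geq1$ and $x\in\Z^d$,
\[
Q_k(x)\leq
\begin{cases}
C^k\an x^{-2}(k+\log\an x)^{k-1} & d=4,\\
C^k\an x^{2-d} & d\geq5.
\end{cases}
\]
\end{lemma}

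\begin{proof}
Write $g(x)=\an x^{2-d}$. We first check that, uniformly in $0\leq\alpha\leq1$,
\begin{equation}\label{eq:conv}
\sum_{y\in\Z^d} g(x-y)g(y)^2\an y^\alpha\preceq g(x)\an x^\alpha H(3\an x).
\end{equation}
If $\an y>2\an x$ then $g(x-y)\preceq g(y)$, so these terms contribute at most a constant times $\sum_{r>\an x}r^{5-2d+\alpha}\preceq g(x)\an x^\alpha$. For the remaining terms, $\an y^\alpha\leq2\an x^\alpha$ and $\an{x-y}\leq3\an x$. The smaller of $g(y)$ and $g(x-y)$ is at most $Cg(x)$, so
\[
g(x-y)g(y)^2\preceq g(x)\bigl(g(y)^2+g(x-y)^2\bigr).
\]
Summing over these $y$ proves \eqref{eq:conv}.

If $d\geq5$, then \eqref{eq:green}, \eqref{eq:H} and \eqref{eq:conv} give a constant $A$ with $G\leq Ag$ and $G*g^2\leq Ag$. By induction, $Q_k\leq\kappa_kA^{2k-1}g$.

If $d=4$, fix $k$ and $0<\eps\leq1/k$. We have $H(3\an y)\preceq\log\an y\leq\an y^\eps/\eps$. Hence there is a constant $A$, independent of $k$ and $\eps$, such that $G\leq Ag$ and
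\[
G*\bigl(g^2\an\cdot^\alpha\bigr)\leq A\eps^{-1}g\,\an\cdot^{\alpha+\eps}\qquad\text{for }0\leq\alpha\leq1.
\]
Induction on $j$, with $\alpha=(j-2)\eps$ at step $j$, gives
\[
Q_j(y)\leq\kappa_jA^{2j-1}g(y)\bigl(\an y^\eps/\eps\bigr)^{j-1}\qquad\text{for all }1\leq j\leq k\text{ and }y\in\Z^4.
\]
Take $j=k$, $y=x$ and $\eps=1/(k+\log\an x)$, for which $\an x^\eps\leq e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Recall that $\P_0(L(x)\geq n)=\P_x(L\geq n)$. For $d\leq3$, combine Proposition~\ref{prop:low} with Lemma~\ref{lem:hit}.

For $d\geq5$, keeping only the contribution of the origin to the convolution in \eqref{eq:Q} and using \eqref{eq:merge} gives $Q_k\geq G$. By Proposition~\ref{prop:compare} and Lemmas~\ref{lem:hit} and~\ref{lem:pointwise}, we may apply Lemma~\ref{lem:tails} with $h=\an x^{2-d}$, $\phi(s)=s$, and $A$ independent of $x$. This is the claim.

For $d=4$, put $\ell=\log\an x$. Proposition~\ref{prop:compare} and Lemmas~\ref{lem:lower} and~\ref{lem:pointwise} give
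\[
c^kk^k(k+\ell)^{k-1}\an x^{-2}\leq\E_x[L^k]\leq C^kk^k(k+\ell)^{k-1}\an x^{-2}.
\]
Since $\ell\leq k+\ell\leq3^k\ell$, these bounds and Lemma~\ref{lem:hit} allow us to apply Lemma~\ref{lem:tails} with $h=\an x^{-2}/\ell$, $\phi(s)=s(s+\ell)$, and $A$ independent of $x$. The positive solution of $\phi(s)=n$ satisfies $s\asymp\min\{\sqrt n,n/\ell\}$, which completes the proof.
\end{proof}

\end{document}
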